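\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Symplectic Matrix Integrals as a Linear Section\\ of the Spin Group Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which elements of the Spin group orbit of the fermionic vacuum
are symplectic matrix integrals or limits of them. They are the solutions of
the DKP hierarchy that satisfy one family of linear equations, and all of them
are given by an explicit bordered Pfaffian. It follows that, up to taking the
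radical, these equations generate every polynomial identity that the integrals
satisfy for all potentials.
\end{abstract}

\section{Introduction}

Adler and van Moerbeke \cite{AvM} (see also \cite{ASvM,Ka}) found that
integrals over self-dual quaternionic matrices are Pfaffian tau-functions.
Van de Leur \cite{vdL} identified their generating series as a point of the
Spin group orbit of the vacuum, in the Fock space of \cite{KvdL}. To write this
down, fix a compact interval $E$ of positive length and a continuous function
$F$ on $E$. Put $\xi(t,x)=\sum_{k\ge1}t_kx^k$ and
\begin{equation}\label{int}
\tau^F_{2n}(t)=\frac1{n!}\int_{E^n}\prod_{i<j}(x_j-x_i)^4
\prod_{i=1}^n e^{2\xi(t,x_i)}F(x_i)\,dx_i ,
\end{equation}
with $\tau^F_0=1$ and $\tau^F_{2n}=0$ for $n<0$. For $F=e^{2V}$ this is, up to
a constant, the $n\times n$ symplectic matrix integral with potential $V$ and
spectrum in $E$. Membership of the orbit is expressed by the DKP hierarchy: for
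all $n,m\in\mathbb Z$,
\begin{equation}\label{dkp}
\begin{aligned}
\Res_z\Big(&z^{2n-2m}e^{\xi(t-t',z)}\tau_{2n}(t-[z^{-1}])\,\tau_{2m}(t'+[z^{-1}])\\
&+z^{2m-2n-4}e^{\xi(t'-t,z)}\tau_{2n+2}(t+[z^{-1}])\,\tau_{2m-2}(t'-[z^{-1}])\Big)=0,
\end{aligned}
\end{equation}
where $[z]=(z,z^2/2,z^3/3,\dots)$.

Orlov, Shiota and Takasaki \cite{OST} later placed many other multiple
integrals in the same framework, and Sinclair \cite{Si} has studied bilinear
identities in which the exponent $4$ is replaced by a square. Kodama and Pierce
\cite{KP} and Zabrodin \cite{Za} described special solutions of DKP that come
from Toda lattices. These works give equations that the integrals satisfy, or
treat other parts of the orbit. We know of no earlier system of equations that
cuts out the integrals \eqref{int} and their limits.

We show that it is enough to add to \eqref{dkp} the linear condition
\begin{equation}\label{lin}
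z^n\,\tau_{2n}\big(t-\tfrac12[z^{-1}]\big)\ \text{ is a polynomial in $z$,
for every } n\in\mathbb Z .
\end{equation}
A sequence of formal power series satisfies \eqref{dkp} and \eqref{lin} if and
only if it is a limit of constant multiples of sequences \eqref{int} with
complex weights (Theorem~\ref{main}). Limits are taken Taylor coefficient by
Taylor coefficient, and the matrix size $n$ of each term stays fixed.

We also find all solutions. Take a linear functional $\mu$ on $\C[x]$, row
vectors $u,v\in\C^N$, and $N\times N$ matrices $Z$ and $K=-K^T$ with
\begin{equation}\label{K}
(Z^T)^2K-2Z^TKZ+KZ^2=0 .
\end{equation}
Write $\xi'=\partial_x\xi$ and
\[
\begin{gathered}
K(t)=e^{\xi(t,Z^T)}Ke^{\xi(t,Z)},\qquad
\mu_{ij}(t)=(j-i)\,\mu\big(x^{i+j-1}e^{2\xi(t,x)}\big),\\
c_i(t)=\big(uZ^i+ivZ^{i-1}+vZ^i\xi'(t,Z)\big)e^{2\xi(t,Z)} .
\end{gathered}
\]
The general solution of \eqref{dkp} and \eqref{lin} is a constant multiple of
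\begin{equation}\label{pf}
\tau_{2n}(t)=\Pf\begin{pmatrix}K(t)&-c_j(t)^T\\ c_i(t)&\mu_{ij}(t)\end{pmatrix}_{0\le i,j<2n-N}
\quad(2n\ge N),
\end{equation}
with $\tau_{2n}=0$ for $2n<N$. The case $N=0$ is the Pfaffian of
\cite{AvM,vdL}.

When $\tau_0\ne0$ all this is elementary. The difficulty lies in the strata
with $\tau_0=0$, where the equations could have had further components.
Excluding such components is what shows that the integrals satisfy no further
identities, up to the radical. This is done in Section~8, which also shows that
a Schur function $s_\lambda$ is a limit of $n\times n$ symplectic integrals
exactly when $|\lambda|\le n$. We do not treat the symmetric matrix integrals.
For them the analogue of \eqref{lin} has a full shift, and only says that
$\tau_m$ involves Schur functions with at most $m$ rows.

Several ideas come from elsewhere. The space defined by \eqref{lin} alone is a
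completed principal subspace in the sense of Feigin and Stoyanovsky \cite{FS},
and its description by a dual vertex operator is a case of Kawasetsu's duality
\cite{Kaw}. Conditions supported at single points (Section~5) are those of
Wilson's adelic Grassmannian \cite{Wi}. Section~6 is modelled on Kalman's
minimal realizations \cite{Kal}. The dimension count of Section~7 is of the
kind used for commuting varieties and Calogero--Moser spaces \cite{Wi}.

\section{Pure spinors and the DKP hierarchy}

We first put the orbit into the form that we need. Let $P=\C[x]$ and let
$\F=\prod_{m\ge0}(\Lambda^mP)^*$, with the wedge product and the topology of
pointwise convergence. For a skew form $\Omega$ on any vector space,
$e^\Omega(a_1\wedge\dots\wedge a_m)=\Pf(\Omega(a_i,a_j))$, which is $0$ for odd
$m$. Expansion along the first row gives
\begin{equation}\label{row}
e^\Omega(b\wedge G)=\big(\Omega(b,\cdot)\wedge e^\Omega\big)(G).
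\end{equation}
So if $\eta_1,\dots,\eta_k$ are orthogonal to each other and to the factors of
$G$, then
\begin{equation}\label{block}
e^\Omega(\eta_1\wedge\dots\wedge\eta_k\wedge b_1\wedge\dots\wedge b_k\wedge G)
=\pm\det\big(\Omega(\eta_i,b_j)\big)\,e^\Omega(G).
\end{equation}
Signs written $\pm$ never depend on $G$.

If $g$ is a formal series with coefficients in $P$, put
$(g^*\tau)(f_1\wedge\dots\wedge f_m)=\tau(gf_1\wedge\dots\wedge gf_m)$. The
boson-fermion correspondence assigns to $\tau\in\F$ the series
\begin{equation}\label{bf}
\begin{aligned}
\tau_m(t)&=\big((e^{\xi(t,x)})^*\tau\big)(1\wedge x\wedge\dots\wedge x^{m-1})\\
&=\sum_{\ell(\lambda)\le m}
\tau\big(x^{\lambda_m}\wedge x^{\lambda_{m-1}+1}\wedge\dots\wedge
x^{\lambda_1+m-1}\big)\,s_\lambda(t),
\end{aligned}
\end{equation}
and $\tau_m=0$ for $m<0$. Convergence in $\F$ is convergence of the Taylor
coefficients of these series.

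\begin{proposition}[\cite{Ch,KvdL}]\label{pure}
A nonzero even $\tau\in\F$ satisfies \eqref{dkp} if and only if it is pure,
that is,
\begin{equation}\label{cartan}
\tau=C\,\lambda_1\wedge\dots\wedge\lambda_s\wedge e^\omega
\end{equation}
with $C\neq0$, independent $\lambda_i\in P^*$ and a skew form $\omega$. The
subspace $U=\bigcap\ker\lambda_i$ and the restriction of $\omega$ to $U$ are
determined by $\tau$, and they determine $\tau$ up to a constant.
\end{proposition}

\begin{proof}
We only explain the passage to the completion. Let $\varepsilon_k\in P^*$ be
the coefficient of $x^k$ and let $\iota_k$ be contraction with $x^k$. On $\F$
the fermionic form of \eqref{dkp} (see \cite[Section~3]{vdL}) reads
\[
\sum_{k\ge0}\big((\varepsilon_k\wedge\tau)\otimes\iota_k\tau
+\iota_k\tau\otimes(\varepsilon_k\wedge\tau)\big)=0 .
\]
It holds if and only if it holds for the restriction of $\tau$ to each space
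$P_d$ of polynomials of degree less than $d$. There it is Cartan's criterion
for being zero or of the form \eqref{cartan}.

Suppose that it holds. Let $w$ be the lowest nonzero component of $\tau$, of
degree $s$, and choose a decomposable $G$ with $w(G)\ne0$. Define $\lambda_i(f)$
by evaluating $w$ on $G$ with its $i$th factor replaced by $f$. Define $\omega$
on $U$ by $\tau(G\wedge f\wedge h)=w(G)\omega(f,h)$, and extend it to $P$. Then
\eqref{cartan} holds on every large $P_d$, and hence on $P$.
\end{proof}

\section{Linear constraints}

Let $r=(z-x)^{1/2}=z^{1/2}(1-x/z)^{1/2}$, expanded for large $z$. The shift in
\eqref{lin} multiplies $e^{\xi(t,x)}$ by $(1-x/z)^{1/2}$, so that
\[
z^n\tau_{2n}\big(t-\tfrac12[z^{-1}]\big)=(r^*\tau)_{2n}(t)\qquad(\tau\in\F).
\]
Call an even $\tau\in\F$ \emph{admissible} if every value $(r^*\tau)(G)$ is a
polynomial in $z$. Homogeneous components and wedge products of admissible
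elements are admissible.

\begin{lemma}\label{adm}
A sequence of formal power series $(\tau_{2n})_{n\in\mathbb Z}$ satisfies
\eqref{lin} if and only if it comes from an admissible element of $\F$.
\end{lemma}

\begin{proof}
It remains to see that \eqref{lin} forces the sequence to come from $\F$. Write
$f(t-\frac12[z^{-1}])=\sum_{k\ge0}z^{-k}D_kf(t)$, with commuting differential
operators $D_k$. Then \eqref{lin} says that $D_k\tau_{2n}=0$ for $k>n$. For
$n<0$ this gives $\tau_{2n}=0$. For $n\ge0$, shifting twice shows that
$\tau_{2n}(t-[z^{-1}])$ has degree at most $2n$ in $z^{-1}$. Thus $\tau_{2n}$
is orthogonal to the ideal generated by the elementary symmetric functions
$e_k$, $k>2n$. That ideal is spanned by the $s_\lambda$ with
$\ell(\lambda)>2n$.
\end{proof}

For a bilinear form $\Omega$ on a $\C[x]$-module $A$, put
$(\delta\Omega)(\alpha,\alpha')=\Omega(x\alpha,\alpha')-\Omega(\alpha,x\alpha')$.
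We say that $\Omega$ has \emph{first order} if $\delta^2\Omega=0$. Regard
$A\otimes A$ as a $\C[x,y]$-module, with $y$ acting on the second factor. The
condition then says that $\Omega$ vanishes on $(x-y)^2(A\otimes A)$. Since
\[
f(x)h(y)-h(x)f(y)\equiv(y-x)\,(fh'-f'h)(x)\mod (x-y)^2,
\]
the first order skew forms on $P$ are exactly the forms
\[
\omega_\mu(f,h)=\mu(fh'-f'h),\qquad \mu\in P^* .
\]
By de Bruijn's formula, \eqref{int} corresponds to $e^{\omega_\mu}$ with
$\mu(f)=\int_EfF\,dx$; see \cite[Section~8]{vdL}.

Multiplication by $r$ on both factors of $A\otimes A$ is multiplication by
\begin{equation}\label{kern}
\sqrt{(z-x)(z-y)}=z-\frac{x+y}2-\frac{(x-y)^2}{8\,(z-\frac{x+y}2)}+O\big((x-y)^4\big).
\end{equation}
For a first order form this gives
\begin{equation}\label{pencil}
\Omega(r\alpha,r\alpha')=\Omega_z(\alpha,\alpha'):=z\,\Omega(\alpha,\alpha')
-\tfrac12\Omega(x\alpha,\alpha')-\tfrac12\Omega(\alpha,x\alpha').
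\end{equation}
In particular every $e^{\omega_\mu}$ is admissible.

\section{Bordered Pfaffians}

Let $T$ be a $\C[x]$-module with a finite basis $b_1,\dots,b_N$ over $\C$, and
let $\chi$ be the characteristic polynomial of $x$ on $T$. A \emph{bordered
form} is a first order skew form $\Omega$ on the module $A=P\oplus T$. It
defines $[\Omega]\in\F$ by
\[
[\Omega](G)=e^\Omega(b_1\wedge\dots\wedge b_N\wedge G).
\]
We use this notation for any skew form on $A$. A change of basis multiplies
$[\Omega]$ by a nonzero constant. Adding elements of $T$ to the factors of $G$
does not change the right-hand side.

For a monic polynomial $p$ of degree $k$, let $\vol_p$ be the $k$-form on $P$
that factors through $P/pP$ and equals $1$ on $1\wedge\dots\wedge x^{k-1}$. Let
$\pi_pf$ be the quotient of $f$ on division by $p$, and put
\[
Q_p\sigma=\vol_p\wedge\pi_p^*\sigma\qquad(\sigma\in\F).
\]
A wedge product with $\vol_p$ depends only on the restriction of the other
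factor to $pP$. The operator $Q_p$ is injective, and
$Q_{p_1}Q_{p_2}=Q_{p_1p_2}$.

Let $g$ be $r$ or $e^{\xi(t,x)}$. We have $g^*\vol_p=\det(g|P/pP)\vol_p$ and
$[g^*\Omega]=\det(g|T)\,g^*[\Omega]$. Moreover $\pi_pg=g\pi_p$ on $pP$.
Therefore
\begin{equation}\label{cov}
g^*Q_p[\Omega]=\frac{\det(g|P/pP)}{\det(g|T)}\;Q_p[g^*\Omega].
\end{equation}
For $g=r$ we obtain, by \eqref{pencil},
\begin{equation}\label{twist}
\big(\chi(z)/p(z)\big)^{1/2}\;r^*Q_p[\Omega]=Q_p[\Omega_z].
\end{equation}

Now let $x$ act on $T=\C^N$ by the matrix $Z$. On $P\times P$ a bordered form
is some $\omega_\mu$. On $T\times T$ it is a skew matrix $K$ satisfying
\eqref{K}. On $P\times T$ the equation $\delta^2\Omega=0$ determines $\Omega$
recursively from the rows $\Omega(1,\cdot)=u$ and $\Omega(x,\cdot)=uZ+v$, and
its solution is $\Omega(f,b)=(uf(Z)+vf'(Z))b$.

For $p=\chi$ the determinants in \eqref{cov} cancel. Also
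$(Q_\chi\sigma)(1\wedge\dots\wedge x^{m-1})$ equals
$\sigma(1\wedge\dots\wedge x^{m-N-1})$ for $m\ge N$, and $0$ for $m<N$. Taking
$g=e^{\xi(t,x)}$ and using \eqref{bf}, we arrive at the following.

\begin{proposition}\label{formula}
The sequences \eqref{pf} are exactly those that come from the elements
$Q_\chi[\Omega]$, where $\Omega$ is a bordered form.
\end{proposition}

\section{The support of a solution}

For $\tau\in\F$, let $\mathcal N(\tau)\subset P^*$ be the span of the
functionals $\tau(\cdot\wedge G)$, $G\in\Lambda P$.

\begin{lemma}\label{supp}
If $\tau$ is admissible and $\dim\mathcal N(\tau)<\infty$, then $\tau$ factors
through $\Lambda(P/qP)$ for some nonzero polynomial $q$.
\end{lemma}

\begin{proof}
Take a basis $\nu_i=\tau(\cdot\wedge G_i)$ of $\mathcal N(\tau)$ with
homogeneous $G_i$, and let $g=(1-x/z)^{1/2}$. Then
\[
(g^*\tau)(f\wedge G_i)=\sum_jM_{ij}(z)\,\nu_j(gf),\qquad M(z)=1+O(z^{-1}),
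\]
where $M$ does not depend on $f$. The left-hand side is a polynomial in
$z^{-1}$ of degree at most $(1+\deg G_i)/2$. Its coefficients, as functionals
of $f$, therefore span a finite-dimensional space. Inverting $M$, we see that
this space contains every coefficient of $f\mapsto\nu_j(gf)$. No binomial
coefficient $\binom{1/2}{k}$ vanishes, so it contains all the functionals
$f\mapsto\nu_j(x^kf)$. Hence all $\nu_j$ vanish on a nonzero ideal $qP$.
\end{proof}

Let $\tau$ be admissible and of the form \eqref{cartan}, and let $w$ be its
lowest component. Lemma~\ref{supp}, applied to $w$, gives $qP\subset U$ for
some $q\ne0$. Choose $G\in\Lambda^sP$ with $w(G)\neq0$. Then $d(z)=(r^*w)(G)$
is a nonzero polynomial, and for $f,h\in qP$ so is, or vanishes,
\[
(r^*\tau)(G\wedge f\wedge h)=d(z)\,\omega(rf,rh).
\]
For $j\ge1$, the coefficient of $z^{-j}$ in $d(z)\sqrt{(z-x)(z-y)}$ has the
form $(x-y)^2g_j(x,y)$, by \eqref{kern}. Thus $\omega$, as a functional on
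$\C[x,y]$, vanishes on the ideal generated by the polynomials
$q(x)q(y)(x-y)^2g_j$.

The $g_j$ have no common zero with $x\ne y$, because there
$d(z)\sqrt{(z-x)(z-y)}$ is not a polynomial. On the diagonal, \eqref{kern}
gives $g_1(x,x)=-d(x)/8$. By the Nullstellensatz, some power $d(x)^k$ lies in
the ideal generated by the $g_j$.

Put $q_1=qd^k$. The form $(f,h)\mapsto\omega(q_1f,q_1h)$ has first order, so it
equals some $\omega_{\mu_1}$. Choose $\mu\in P^*$ with $\mu(q_1^2f)=\mu_1(f)$
for all $f$. Then $\omega-\omega_\mu$ vanishes on $q_1P\times q_1P$, and so has
finite rank. Lemma~\ref{supp} now applies to the admissible pure spinor
\[
\tilde\tau=\tau\wedge e^{-\omega_\mu}=w\wedge e^{\omega-\omega_\mu}.
\]
It shows that $\tilde\tau$ is a pure spinor on
\[
R=\bigoplus_{a\in S}R_a,\qquad R_a=P/(x-a)^MP,
\]
for some finite set $S\subset\C$ and some $M\ge1$.

Let $G$ be a wedge product with $m_a$ factors from each $R_a$. Then
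\[
(r^*\tilde\tau)(G)=\rho(z)\prod_{a\in S}(z-a)^{m_a/2},
\]
where $\rho$ is rational and $\rho(\infty)=\tilde\tau(G)$. If
$\tilde\tau(G)\ne0$, this can be a polynomial only when every $m_a$ is even.
So $\tilde\tau$ is invariant under the change of sign on any one summand $R_a$.
The subspace of $R$ and the skew form on it that $\tilde\tau$ determines are
then invariant as well. Hence this subspace is the orthogonal direct sum of its
intersections with the $R_a$. This proves:

\begin{proposition}\label{local}
Every admissible pure spinor can be written as
\[
\tau=C\,\lambda_1\wedge\dots\wedge\lambda_s\wedge
\exp\Big(\omega_\mu+\sum_{a\in S}\omega^{(a)}\Big).
\]
Here $\omega^{(a)}$ involves only the derivatives of order less than $M$ at the
point $a$, and each $\lambda_i$ involves only those at one point $a_i\in S$.
\end{proposition}

\section{Construction and reduction of the border}

We first write the spinor of Proposition~\ref{local} as a multiple of some
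$[\Omega]$, by treating the derivatives at the points of $S$ as new variables.
Put $R_{a,0}=P$ and $R_{a,j}=P/(x-a)^{M-j}P$ for $1\le j<M$. Differentiation
induces linear maps $\partial:R_{a,j-1}\to R_{a,j}$. Let
\[
A_0=P\oplus\bigoplus_{a,\,j\ge1}R_{a,j},\qquad
A_1=\bigoplus_{a,\,j\ge1}R_{a,j}^*\oplus\bigoplus_{i=1}^s\C\theta_i,
\]
where $R^*_{a,j}$ is the dual module and $x\theta_i=a_i\theta_i$. Then
$A=A_0\oplus A_1$ has the form $P\oplus T$.

For $\alpha\in A_0$, let $\alpha_{a,j}$ be its component in $R_{a,j}$. Replacing
$f^{(j)}(a)$ by $\alpha_{a,j}(a)$ turns $\lambda_i$ and $\omega^{(a)}$ into
forms $\hat\lambda_i$ and $\hat\omega^{(a)}$ on $A_0$. Define a skew form
$\Omega$ as follows. On $A_0\times A_0$ it is
$\omega_\mu+\sum_a\hat\omega^{(a)}$, with $\omega_\mu$ applied to the
$P$-components. On $A_1\times A_1$ it is zero. On $A_1\times A_0$ it is
\[
\Omega(\theta_i,\alpha)=\hat\lambda_i(\alpha),\qquad
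\Omega(\eta,\alpha)=\eta(\alpha_{a,j}-\partial\alpha_{a,j-1})
\quad(\eta\in R_{a,j}^*).
\]
The operator $\delta$ turns the term $-\eta(\partial\alpha_{a,j-1})$ into
$\eta(\alpha_{a,j-1})$, which $\delta$ kills. It kills all other terms except
$\omega_\mu$. So $\Omega$ has first order.

To compute $[\Omega]$, replace each argument $f$ by the element of $A_0$ with
components $f^{(j)}$. This element and the $\theta_i$ are orthogonal to all
$R^*_{a,j}$. The pairing between $\bigoplus R_{a,j}^*$ and $\bigoplus R_{a,j}$
is unitriangular. By \eqref{block} and \eqref{row}, $[\Omega]$ is a nonzero
multiple of $\tau$.

Thus $\tau$ is a multiple of $Q_p[\Omega]$ with $p=1$. The next lemma moves $p$
towards $\chi$.

\begin{lemma}\label{reduce}
Let $Q_p[\Omega]$ be nonzero and admissible, where $p$ divides $\chi$ and
$p\ne\chi$. Then it is a multiple of $Q_{\tilde p}[\tilde\Omega]$ for a bordered
form $\tilde\Omega$, where $\tilde p$ divides $\tilde\chi$ and
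$\deg(\tilde\chi/\tilde p)=\deg(\chi/p)-2$.
\end{lemma}

\begin{proof}
By \eqref{twist}, $(\chi/p)^{1/2}$ is rational, so $\chi/p$ is a square. Let $a$
be one of its roots and put $X=x-a$. Setting $z=a$ in \eqref{twist} gives
$[\Omega_a]=0$. It follows that some nonzero $b\in T$ lies in the radical of
$\Omega_a$. Otherwise $T$ could be enlarged to a finite-dimensional subspace
$T\oplus\langle f_1,\dots,f_m\rangle$, $f_i\in P$, on which $\Omega_a$ is
nondegenerate, and $[\Omega_a](f_1\wedge\dots\wedge f_m)$ would not vanish.

Put $\lambda=\Omega(b,\cdot)$. By \eqref{pencil},
$\Omega(Xb,\alpha)=-\lambda(X\alpha)$. Induction with $\delta^2\Omega=0$ gives
$\Omega(X^kb,\alpha)=(1-2k)\lambda(X^k\alpha)$, that is,
\begin{equation}\label{D}
\Omega(hb,\alpha)=\lambda\big((Dh)\alpha\big),\qquad Dh=h-2Xh',\quad h\in P .
\end{equation}
Since $1-2k$ is never zero, $D$ is a bijection of $P$ that preserves degrees.

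As $[\Omega]\neq0$, no nonzero element of $T$ lies in the radical of $\Omega$.
So $hb=0$ if and only if $\lambda\circ Dh=0$. Let $h$ now be the minimal
polynomial of $b$. Then the ideal $\{f:\lambda\circ f=0\}$ equals $D(hP)$, and
it is generated by its element $Dh$ of least degree. It contains
$D(Xh)=X\,Dh-2Xh$, so $Dh$ divides $Xh$.

Hence every root of $Dh$ other than $a$ is a root of $h$. At a root of $h$
other than $a$, the multiplicity in $Dh$ is one less than in $h$. At $a$ the two
multiplicities agree. Since the degrees are equal, $h=X^{k+1}$ for some
$k\ge0$.

Put $b_1=X^kb$ and $\kappa=\Omega(b_1,\cdot)$. Then $b_1\ne0$, $Xb_1=0$ and
$\kappa\ne0$. By \eqref{D}, $\kappa$ vanishes on $XA$. So $\ker\kappa$ is a
submodule containing the submodule $\C b_1$, and $\Omega$ induces a first order
skew form $\tilde\Omega$ on $\ker\kappa/\C b_1$. There are two cases.

If $\kappa(b_2)=1$ for some $b_2\in T$, put $e=1-\kappa(1)b_2$. Then
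$\ker\kappa=Pe\oplus(T\cap\ker\kappa)$. Identifying $Pe$ with $P$ makes
$\tilde\Omega$ a bordered form with $\tilde\chi=\chi/X^2$. Since $fe\equiv f$
modulo $T$, \eqref{block} shows that $[\Omega]$ is a multiple of
$[\tilde\Omega]$. Take $\tilde p=p$.

If $\kappa(T)=0$, then $\kappa|_P$ is a multiple of $\vol_X$, and
$\ker\kappa=XP\oplus T$. Identifying $XP$ with $P$ makes $\tilde\Omega$ a
bordered form with $\tilde\chi=\chi/X$. By \eqref{row}, $[\Omega]$ is a
multiple of $Q_X[\tilde\Omega]$. Take $\tilde p=pX$.

In both cases $\tilde\chi/\tilde p=\chi/(pX^2)$, which is a polynomial.
\end{proof}

Applying the lemma repeatedly, we obtain:

\begin{proposition}\label{real}
Every admissible pure spinor is a multiple of $Q_\chi[\Omega]$ for some
bordered form $\Omega$.
\end{proposition}

\section{Limits of symplectic matrix integrals}

We now deform the module $P\oplus T$ into a free module and carry the form
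along. Fix $\mu$ and $T=\C^N$. Let $\zeta=(Z,\gamma,u,w,K)$ consist of a matrix
$Z$, three row vectors and a skew matrix $K$. Let $A_\zeta$ be the space
$P\oplus T$, where $x$ acts on $P$ as usual and
\[
x\cdot b=(\gamma b)\,1+Zb\qquad(b\in T).
\]
Define a skew form $\Omega_\zeta$ to be $\omega_\mu$ on $P$ and $K$ on $T$. On
$P\times T$ put $\Omega_\zeta(1,b)=ub$, $\Omega_\zeta(x,b)=wb$ and
\[
\Omega_\zeta(x^{k+2},b)=2\Omega_\zeta(x^{k+1},x\cdot b)-\Omega_\zeta(x^k,x^2\cdot b).
\]
All its values are polynomials in $\zeta$. By construction
$\delta^2\Omega_\zeta$ vanishes when one argument is in $P$. Computing it on
$T\times T$, we find that $\Omega_\zeta$ has first order if and only if
\begin{equation}\label{Y}
(Z^T)^2K-2Z^TKZ+KZ^2+\gamma\wedge(w-2uZ)+\gamma Z\wedge u=0,
\end{equation}
where $\gamma\wedge u=\gamma^Tu-u^T\gamma$. Let $Y$ be the variety \eqref{Y}.
Its points with $\gamma=0$ are the bordered forms with the given $\mu$ and $N$.
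Put $T_0=\bigcap_{k\ge0}\ker\gamma Z^k$, and let $Y^\circ\subset Y$ be the
Zariski open set where $T_0=0$.

\begin{lemma}\label{dense}
$Y^\circ$ is dense in $Y$, in the Zariski and hence in the classical topology.
\end{lemma}

\begin{proof}
There are $\binom N2$ equations in $N^2+3N+\binom N2$ variables, so every
component of $Y$ has dimension at least $N^2+3N$. It suffices to show that
$Y\setminus Y^\circ$ has smaller dimension.

For fixed $(Z,\gamma)$, equation \eqref{Y} is linear in $(u,w,K)$. Its solutions
form a space of dimension $2N+e$, where $e$ is the dimension of the cokernel.
By duality, $e$ is the dimension of the space of skew matrices $\Theta$ with
\[
Z^2\Theta-2Z\Theta Z^T+\Theta(Z^T)^2=0,\qquad \gamma\Theta=\gamma Z\Theta=0 .
\]
Multiplying the first equation by $\gamma Z^k$, we get $\gamma Z^k\Theta=0$ for
all $k$ by induction. So $\Theta\in\Lambda^2T_0$.

Suppose that $m=\dim T_0>0$. Let $Z_0$ be the restriction of $Z$ to $T_0$, and
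let $c$ be the dimension of its centralizer. The map
$L\Theta=Z_0\Theta-\Theta Z_0^T$ on $m\times m$ matrices exchanges symmetric and
skew matrices. Its kernel has dimension $c$, and is the sum of a symmetric part
$H_+$ and a skew part $H_-$. Since $e$ is the dimension of the kernel of $L^2$
on skew matrices,
\[
e=\dim H_-+\dim(H_+\cap\operatorname{im}L).
\]
There is an invertible symmetric $B$ with $Z_0B=BZ_0^T$ \cite{TZ}. It lies in
$H_+$. It does not lie in the image of $L$, because $\tr(B^{-1}L\Theta)=0$ for
all $\Theta$. Hence $e\le c-1$.

It remains to count the pairs $(Z,\gamma)$ with given $m$ and $c$. The subspace
$T_0$ contributes $m(N-m)$ parameters. The matrix $Z_0$ contributes at most
$m+m^2-c$, since each characteristic polynomial belongs to finitely many
conjugacy classes. The rest of $Z$ contributes $N(N-m)$, and $\gamma$
contributes $N-m$. The sum is $N^2+N-c$. The corresponding part of $Y$
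therefore has dimension at most $N^2+3N-1$.
\end{proof}

With $\chi=\det(x-Z)$, define
\[
\varphi(f+b)=\chi f+\gamma\adj(x-Z)\,b .
\]
The identity $\adj(x-Z)(x-Z)=\chi$ shows that $\varphi:A_\zeta\to P$ is a
module homomorphism. Since $\gamma(x-Z)^{-1}b=\sum_k\gamma Z^kb\,x^{-k-1}$, its
kernel on $T$ is $T_0$. So for $\zeta\in Y^\circ$ it maps $T$ onto the
polynomials of degree less than $N$, and it is an isomorphism.

Define linear maps on $P\oplus T$ by $\psi(f+b)=f-\varphi(b)$ and
$\pi(f+b)=\pi_\chi f+b$, and put
\[
\tau^\zeta(G)=\big(\psi^*\vol_\chi\wedge\pi^*e^{\Omega_\zeta}\big)
(b_1\wedge\dots\wedge b_N\wedge G),\qquad G\in\Lambda P .
\]
This is a polynomial in $\zeta$, because $\chi$ is monic. If $\gamma=0$, then
$\psi$ kills $T$ and $\tau^\zeta=\pm Q_\chi[\Omega_\zeta]$.

If $\zeta\in Y^\circ$, replace each factor $f$ of $G$ by $f+b_f$, where
$\varphi(b_f)$ is the remainder of $f$ modulo $\chi$. Then
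$\psi(f+b_f)\in\chi P$ and $\pi(f+b_f)=\varphi^{-1}f$. Hence
\[
\tau^\zeta=\vol_\chi(\psi b_1\wedge\dots\wedge\psi b_N)\;
\exp\big((\varphi^{-1})^*\Omega_\zeta\big).
\]
The exponent is a first order skew form on $P$, so it equals some $\omega_\nu$.
By Lemma~\ref{dense}, every $Q_\chi[\Omega]$ is thus a limit of multiples of
elements $e^{\omega_\nu}$. Any finite number of moments of $\nu$ can be matched
by a complex polynomial weight on $E$. So each $e^{\omega_\nu}$ is in turn a
limit of sequences \eqref{int}.

Together with Proposition~\ref{formula}, this gives (c)$\Rightarrow$(a) in the
theorem below. The implication (a)$\Rightarrow$(b) holds because
$e^{\omega_\mu}$ is pure and admissible, and each coefficient of \eqref{dkp}
and \eqref{lin} is a homogeneous equation in finitely many Taylor coefficients.
Finally, (b)$\Rightarrow$(c) follows from Lemma~\ref{adm} and
Propositions~\ref{pure}, \ref{real} and \ref{formula}.

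\begin{theorem}\label{main}
For a sequence $\tau=(\tau_{2n}(t))_{n\in\mathbb Z}$ of formal power series,
the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau$ is a coefficientwise limit of sequences $C_k\tau^{F_k}$, with
constants $C_k$ and complex continuous weights $F_k$ on $E$.
\item[(b)] $\tau$ satisfies the DKP hierarchy \eqref{dkp} and the linear
constraints \eqref{lin}.
\item[(c)] $\tau$ is a constant multiple of a sequence \eqref{pf}, for some
$N\ge0$ and some $\mu,u,v,Z,K$ satisfying \eqref{K}.
\end{enumerate}
\end{theorem}

\section{Consequences of the characterization}

The first consequence concerns the integrals with real potentials. Consider the
polynomial ring in the Taylor coefficients of all $\tau_{2n}$. Let $I$ be the
ideal generated by the quadratic equations \eqref{dkp} and the linear equations
\eqref{lin}.

Suppose that a homogeneous polynomial $H$ vanishes on $\tau^F$ for every
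positive $F$. The value $H(\tau^F)$ is a polynomial in finitely many moments of
$F$, and for positive $F$ these moments fill an open subset of a real vector
space. So $H$ vanishes on every multiple of every $e^{\omega_\mu}$. By
Theorem~\ref{main} it vanishes on the whole zero set of $I$. The Nullstellensatz
holds over $\C$ in countably many variables \cite{La}, and we conclude:

\begin{corollary}
A homogeneous polynomial in the Taylor coefficients vanishes on the symplectic
matrix integrals for all real continuous potentials if and only if one of its
powers lies in $I$.
\end{corollary}

This applies to the Taylor coefficients of any homogeneous
differential-difference equation with constant coefficients that the integrals
satisfy for all potentials. We have not decided whether $I$ equals its radical.

Next let $f$ be a tau-function of the KP hierarchy, and fix $n\ge0$. The
sequence with $\tau_{2n}=f$ and all other terms zero solves \eqref{dkp}, since
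the only equation that remains is the KP bilinear identity. So by
Theorem~\ref{main} we need only test \eqref{lin}.

Wilson's Calogero--Moser tau-functions \cite{Wi} are, up to the exponential of
a linear function,
\begin{equation}\label{cm}
f(t)=e^{2\tr\xi(t,Z)}\det\big(W+\xi'(t,Z)\big),\qquad
\operatorname{rank}([W,Z]+1)=1 .
\end{equation}
For $n\times n$ matrices $W,Z$ they satisfy
\[
z^nf\big(t-\tfrac12[z^{-1}]\big)
=e^{2\tr\xi(t,Z)}\det\big((z-Z)(W+\xi'(t,Z))-\tfrac12\big),
\]
which is a polynomial in $z$.

Suppose instead that $f$ is a polynomial of degree $d$, where $\deg t_k=k$. By
the cell decomposition of the Grassmannian \cite{SW}, its part of degree $d$ is
a nonzero multiple of a single $s_\lambda$. By the hook-content formula, the
coefficient of $z^{-d}$ in $f(t-\frac12[z^{-1}])$ is the same multiple of
$\prod_{(i,j)\in\lambda}(j-i-\frac12)/h_{ij}$, where the $h_{ij}$ are the hook
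lengths. This product is not zero. We have proved:

\begin{corollary}
A KP tau-function $f$ is a limit of constant multiples of $n\times n$
symplectic matrix integrals with complex weights if and only if
$z^nf(t-\frac12[z^{-1}])$ is a polynomial in $z$. This holds for all functions
\eqref{cm} with $n\times n$ matrices. It holds for a polynomial tau-function if
and only if its degree is at most $n$, and so for $s_\lambda$ if and only if
$|\lambda|\le n$.
\end{corollary}

Finally, a limit need not be the product of its lowest component and some
$e^{\omega_\mu}$. The pure spinor
$\varepsilon_0\wedge\varepsilon_1\wedge\exp(\varepsilon_2\wedge\varepsilon_5)$
has $\tau_2=1$, $\tau_4=\frac12t_1^2+t_2$ and no other terms. It satisfies
\eqref{lin}, so it is a limit of symplectic matrix integrals. But
$\varepsilon_0\wedge\varepsilon_1\wedge e^{\omega_\mu}$ has
$\tau_4=\mu(x^4e^{2\xi(t,x)})$, which is killed by
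$\partial_{t_1}^2-2\partial_{t_2}$, while $\frac12t_1^2+t_2$ is not. The forms
$\omega^{(a)}$ of Proposition~\ref{local} therefore cannot be omitted.

\end{document}
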